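# Berry phase staircase in the space-time scaling limit: stability and a sharp disorder threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench on a ring of $L$ cells, at times proportional to $L$, the Berry phase responds to a magnetic flux in integer steps. This staircase has been derived for clean two-band free fermions obeying a parity condition. We prove it for any number of bands, without symmetry, and for initial states whose interactions, disorder and temperature are small but independent of $L$. We then let on-site disorder of strength $W$ act during the evolution of a nearest-neighbor chain, such as the Rice-Mele model. With high probability, the phase accumulated over one flux quantum keeps exactly its clean value if $W^2L\le c/\ln^2L$, and vanishes if $W^2L\ge K\ln L$. The disorder threshold is therefore $W\sim L^{-1/2}$, up to logarithms.

---

A quantized response is called topological because it tolerates imperfections. Out of equilibrium, this tolerance may depend on how long one waits. The usual bulk invariants are conserved by local unitary dynamics [1], but in a finite sample they lose their meaning once excitations have crossed the system [2,3].

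Rossi, Budich and Dolcini [4] discovered a different invariant at precisely these times. They introduced the space-time scaling limit (STSL), in which $t,L\to\infty$ at fixed $\eta=2\pi t/L$. They found that a flux $\Phi$ shifts the Berry phase by $2\pi\nu(\eta)\Phi/\Phi_0$, with $\nu$ an integer and $\Phi_0$ the flux quantum. Their derivation assumes two bands, a non-interacting ground state, translation invariance, and equal parity of the two Hamiltonians under $k\to-k$. They left the effects of disorder and interactions open. Disorder has been studied for quench invariants at finite times [5,6], but we know of no corresponding result in the STSL.

In this work we show that the fate of the staircase depends on when the imperfections act. Before the quench, weak disorder, interactions and thermal fluctuations leave it intact for arbitrarily large $L$. After the quench, disorder of any fixed strength eventually destroys it, and we determine the scale at which this happens.

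We consider fermions on a ring with $n$ orbitals per cell and $N=nL$ sites, and set $\hbar=1$, $\delta=2\pi/L$ and $\theta=2\pi\Phi/\Phi_0$. The flux enters through $k\to k+\theta/L$. The clean Bloch Hamiltonians $h^i(k)$ and $h^f(k)$ have finite range. The first has a gap at zero energy, and its filled bands are spanned by the orthonormal columns of a matrix $u(k)$. The second has non-degenerate bands $E_a(k)$ with projectors $\Pi_a(k)$.

The initial state $\rho_\theta$ is the Gibbs state, at inverse temperature $\beta\le\infty$, of

$$H^i=\sum_{x,y}(h^i_\theta)_{xy}c^\dagger_xc_y+\sum_x\mu_x\hat n_x+\sum_{x<y}g_{xy}\hat n_x\hat n_y. \tag{1}$$

The real coefficients $\mu_x$ and $g_{xy}=g_{yx}$ are arbitrary, and $g=\max_x(|\mu_x|+\sum_y|g_{xy}|)$ measures their size. The state evolves with the single-particle Hamiltonian

$$h=h^f_\theta+W\omega,\qquad \omega=\sum_x\omega_x|x\rangle\langle x|,\qquad 0\le W\le1. \tag{2}$$

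The $\omega_x$ are independent, with a common bounded density $\varrho$ on $[-1,1]$ of zero mean. We call $h^f$ a *chain* if it has only nearest-neighbor hopping, with positive amplitudes, and on-site energies, both of period $n$.

Bloch spinors are no longer available, so we use Resta's twist amplitude [7], as is done for mixed and interacting states in Refs. [8,9]. Let $U=e^{i\delta\hat x}$, where $\hat x$ is the cell position, and let $\Gamma(S)$ be the action of a single-particle matrix $S$ on Fock space. We define

$$z(t,\theta)={\rm Tr}[\rho_\theta\Gamma(U_t)],\qquad U_t=e^{ith}Ue^{-ith},\qquad\varphi_B=\arg z. \tag{3}$$

For a clean ground state, $\varphi_B$ is the discrete Berry phase of Ref. [4], up to a constant. Gauge invariance makes $z$ periodic in $\theta$. If $z$ never vanishes, following its phase continuously gives an integer at finite size,

$$\nu_L(t)=\frac{\varphi_B(t,\Phi_0)-\varphi_B(t,0)}{2\pi}. \tag{4}$$

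This construction parallels the flux winding of determinants used for disordered non-Hermitian systems [10].

The clean STSL is governed by the DC velocity $V$ and by a determinant over the filled bands,

$$V(k)=\sum_aE_a'(k)\Pi_a(k),\qquad \xi(k,\eta)=\det\big[u^\dagger(k)\,e^{i\eta V(k)}u(k)\big]. \tag{5}$$

Let $\nu(\eta)$ be the winding number of $k\mapsto\xi(k,\eta)$. For two bands, $\xi$ and $\nu$ reduce to the overlap and the invariant of Ref. [4].

**Theorem.** *Fix $h^i$, $h^f$, $\varrho$, an exponent $p\ge1$, and a compact set $I$ of ratios $\eta>0$ on which $\xi$ has no zero. There are positive constants $g_0,\beta_0,c,K$ such that the following holds for all sufficiently large $L$, all $g\le g_0$ and all $\beta_0\le\beta\le\infty$.*

*(i) If $W=0$, then $\nu_L(t)=\nu(\eta)$ for all $\eta\in I$. Moreover, for each $\eta\in I$ and uniformly in $0\le\Phi\le\Phi_0$,*

$$\varphi_B(t,\Phi)-\varphi_B(t,0)=2\pi\nu(\eta)\,\Phi/\Phi_0+o(1)\qquad(L\to\infty). \tag{6}$$

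*(ii) If $h^f$ is a chain and $W^2L\le c/\ln^2L$, then with probability at least $1-1/L$ one has $\nu_L(t)=\nu(\eta)$ simultaneously for all $\eta\in I$.*

*(iii) If $h^f$ is a chain and $W^2L\ge K\ln L$, then with probability at least $1-1/L$ one has $\nu_L(t)=0$ for all $0\le t\le L^p$.*

*In each case $z$ is nonzero for every flux.*

The proof is in the Supplemental Material. Part (i) contains the response law of Ref. [4] and shows that the parity condition is unnecessary. Without it, $\varphi_B$ may have an extensive part, but this part cancels in Eq. (6). The events in (ii) and (iii) depend only on $\omega$. The choice $\mu_x=W\omega_x$ is thus allowed when $g\le g_0$, and it describes static disorder present throughout the protocol.

As an illustration, take the Rice-Mele chain $h(k)=(1+r\cos k)\sigma_x+r\sin k\,\sigma_y+0.1\,\sigma_z$, quenched from $r=1/2$ to $r=2$. Its clean staircase is $\nu(\eta)=2\lfloor v_*\eta/\pi+1/2\rfloor$ [4], where $v_*$ is the final band speed at $\cos k=-0.804$. For $W=L^{-\alpha}$, the theorem gives

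$$\nu_L\longrightarrow\begin{cases}2\lfloor v_*\eta/\pi+1/2\rfloor,&\alpha>1/2,\\0,&0\le\alpha<1/2,\end{cases} \tag{7}$$

in probability, at every $\eta$ away from the jumps. In particular, the STSL does not commute with the limit $W\to0$. At fixed weak disorder, the staircase is a mesoscopic effect. It is present up to $L\sim W^{-2}/\ln^2(1/W)$ and absent beyond $L\sim W^{-2}\ln(1/W)$.

The main obstacle to a proof is that $|z|$ is exponentially small in $L$ on the nontrivial plateaus. A perturbation that is tiny in many-body norm could therefore create a zero. We avoid this by showing that $\nu_L$ is fixed once $U_t$ is known to a constant accuracy in single-particle norm. That step combines Dobrushin's induction for polymer gases [11] with a zero-freeness argument in the spirit of Asano [12].

It then remains to locate $U_t$. Below the threshold, the DC velocity is almost conserved and $U_t\approx e^{i\eta V}U$. Here we adapt the square-root cancellation method of Black, Drogin and Hernández [13], developed for dimensions $d\ge2$. In one dimension the band edges must be treated separately. Above the threshold, the localization length is much shorter than the ring and $U_t\approx U$. For this we use a quantitative form of the Kunz-Souillard method [14], with an uncertainty principle of the kind used by Shubin, Vakilian and Wolff [15].

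In summary, the quantized flux response of the STSL extends to multiband systems and to weakly interacting, disordered and thermal initial states. It tolerates post-quench disorder up to $W\sim L^{-1/2}$, and no further, up to logarithms. Under the hypotheses of the theorem, $\nu_L$ also equals the flux winding of $\det[1+(U-1)\gamma_t]$, where $\gamma_t$ is the evolved one-body density matrix. Single-particle tomography, used for clean lattices in Ref. [16], thus suffices in principle even for interacting initial states. We have not treated interactions acting after the quench, or the logarithmic window between (ii) and (iii). For $W>0$ we control the response over a full flux quantum, and make no claim about its linearity within that interval.

---

# SUPPLEMENTAL MATERIAL

We first reduce the theorem to estimates on $U_t$, and then prove these estimates in the three regimes. The symbol $\|\cdot\|$ denotes the operator norm. Constants $C$ and $c'$ may change from line to line, and do not depend on $L,\theta,W,\beta$. We write $h_0=h^f_\theta$ and $q=k+\theta/L$, and $P_\theta$ denotes the Fermi projector of $h^i_\theta$.

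A family is *covariant* if $X_{\theta+2\pi}=U^\dagger X_\theta U$. This holds for $h$, $P$, $V$ and $U_t$, and for $\rho$ with $\Gamma(U)$ in place of $U$.

### Cumulants of the initial state

For increasing lists $A,B$ of $m$ sites, put $c_A^\dagger=c^\dagger_{a_1}\cdots c^\dagger_{a_m}$ and $c_B=c_{b_m}\cdots c_{b_1}$. Order Grassmann monomials $\bar\psi_A$ and $\psi_B$ in the same way, and write $\bar\psi D\psi=\sum D_{ba}\bar\psi_a\psi_b$. The cumulants are defined by

$$\sum_{|A|=|B|}{\rm Tr}(\rho\,c^\dagger_Ac_B)\,\bar\psi_A\psi_B=\exp\Big(\bar\psi\gamma\psi+\sum_Xw_X\psi^X\Big). \tag{S1}$$

Here $\gamma_{ba}={\rm Tr}\,\rho c_a^\dagger c_b$. Each $X$ is a set of $m\ge2$ generators $\bar\psi$ and $m$ generators $\psi$, and $\psi^X$ is their product.

**Lemma 1.** *For every $\epsilon>0$ there are $g_0,\beta_0,\kappa>0$, independent of $L$, with the following property. If $g\le g_0$ and $\beta\ge\beta_0$, then $\rho_\theta$ extends holomorphically to $|{\rm Im}\,\theta|\le\kappa L$. In this strip, for every generator $x$ and every $m\ge2$,*

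$$\|\gamma-P_{{\rm Re}\,\theta}\|\le\epsilon,\qquad\sum_{X\ni x,\ |X|=2m}|w_X|\le\epsilon^m. \tag{S2}$$

*Proof.* For a kernel, let $|\cdot|_{1,\infty}$ be the largest absolute sum obtained with one argument fixed. We use the following result of Salmhofer (Ref. [17], Theorem 1 and Sec. 3), together with the universal determinant bound of Ref. [18].

Let $H_0$ be Hermitian and quadratic. Suppose the $|\cdot|_{1,\infty}$ norm of its imaginary-time propagator is bounded by a constant $\alpha_0$, both at each time and after integration over $[0,\beta)$. Let $H_1$ be number conserving and normal ordered, with kernels of degree two and four whose norms are at most $g_1(\alpha_0)$. Then the partition function of $H_0+H_1$ is nonzero, and the truncated $2m$-point functions $\gamma^T_m$ are holomorphic in $H_1$. They differ from their free values by at most $(m!)^2C^m$ in $|\cdot|_{1,\infty}$. The expansion that proves this (Sec. 3 of Ref. [17]; see also Ref. [18]) does not require $H_1$ to be Hermitian.

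We take $H_0$ to be the clean Hamiltonian at flux ${\rm Re}\,\theta$. Because of the gap, its Bloch propagator and the $k$ derivative of that propagator are $O(e^{-c'\min(\tau,\beta-\tau)})$. Hence $\alpha_0$ is uniform in $L$ and $\beta\ge1$. The remainder $H_1$ includes the imaginary part of the flux and has norm $g'\le C(g+\kappa)$.

A connected diagram with $j$ vertices has at most $2j+2$ external legs. For $m\ge2$, $\gamma_m^T$ therefore vanishes to order $m-1$ in $H_1$. The Schwarz lemma bounds the sum in (S2) by

$$\frac{|\gamma_m^T|_{1,\infty}}{m!\,(m-1)!}\le mC^m(g'/g_1)^{m-1}\le(C'\sqrt{g'})^m.$$

Similarly, $\|\gamma-P_{{\rm Re}\,\theta}\|\le Cg'+e^{-c'\beta}$. This proves the lemma for finite $\beta$.

For real $\theta$, the state converges as $\beta\to\infty$ to the normalized ground-state projector. At fixed $L$, the bounds (S2) make the family uniformly bounded in the strip. Vitali's theorem then gives the case $\beta=\infty$, after slightly reducing $\kappa$. ∎

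### Nonvanishing of the twist amplitude

**Lemma 2.** *Let $P$ be an orthogonal projector and $S_0$ a unitary. Suppose $M_0=1+(S_0-1)P$ satisfies $\|M_0^{-1}\|\le1/\sigma$, with $\sigma\le1$. Put $\epsilon_0=\sigma/14$ and $\epsilon=\epsilon_0/8$. If $\rho$ obeys (S2) with this $P$, and $\|S-S_0\|\le\epsilon_0$, then*

$${\rm Tr}[\rho\Gamma(S)]=e^F\det M_0,\qquad|F|\le3N. \tag{S3}$$

*The function $F$ is continuous in all the data, holomorphic in $S$, and invariant under their simultaneous conjugation by $U$.*

*Proof.* Normal ordering gives $\Gamma(S)=\sum_{|A|=|B|}\det(S-1)_{A,B}\,c_A^\dagger c_B$. Define a linear functional by $\mathcal L(\bar\psi_A\psi_B)=\det(S-1)_{A,B}$. Then ${\rm Tr}[\rho\Gamma(S)]$ is $\mathcal L$ applied to (S1).

For a set $\Lambda$ of generators, put

$$Z(\Lambda,D)=\mathcal L\exp\Big(\bar\psi(\gamma+D)\psi+\sum_{X\subset\Lambda}w_X\psi^X\Big).$$

Call $D$ *allowed* for $\Lambda$ if $\|D\|\le\epsilon_0$ and $\bar\psi D\psi$ contains no generator from $\Lambda$. We show by induction on $|\Lambda|$ that, for allowed $D$ and $x\in\Lambda$,

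$$Z(\Lambda,D)\ne0,\qquad\Big|\frac{Z(\Lambda,D)}{Z(\Lambda\setminus x,D)}-1\Big|\le\frac12. \tag{S4}$$

The Cauchy-Binet formula gives $Z(\emptyset,D)=\det M$, with $M=1+(S-1)(\gamma+D)$. This is nonzero, since $\|M-M_0\|\le\epsilon_0+3\cdot2\epsilon_0=\sigma/2$.

Monomials that share a generator multiply to zero. Hence

$$Z(\Lambda,D)-Z(\Lambda\setminus x,D)=\sum_{x\in X\subset\Lambda}w_XZ_X,$$

where $Z_X$ is $Z(\Lambda\setminus X,D)$ with $\psi^X$ inserted. Split $X$ into $m$ pairs, and define $D_X$ by $\bar\psi D_X\psi=\sum_j\bar\psi_{a_j}\psi_{b_j}$. The polynomial $\lambda\mapsto Z(\Lambda\setminus X,D+\lambda D_X)$ has degree at most $m$, and its coefficient of $\lambda^m$ is $\pm Z_X$.

The matrices $D$ and $D_X$ occupy disjoint rows and disjoint columns. Thus $D+\lambda D_X$ is allowed for $\Lambda\setminus X$ whenever $|\lambda|\le\epsilon_0$. By induction, the polynomial has no root in that disk. Factoring it, and then using (S4) for $2m-1$ smaller sets, gives

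$$|Z_X|\le\epsilon_0^{-m}|Z(\Lambda\setminus X,D)|\le\epsilon_0^{-m}2^{2m-1}|Z(\Lambda\setminus x,D)|.$$

Since $\frac12\sum_{m\ge2}(4\epsilon/\epsilon_0)^m\le\frac12$, the induction closes.

Now set $D=0$ and add the $2N$ generators in a fixed order. Define $F$ as ${\rm Tr}\ln(M_0^{-1}M)$ plus the principal logarithms of the $2N$ ratios in (S4). Then $|F|\le3N\ln2$. Every term has the stated regularity. Every term is also invariant under conjugation by $U$, because $U$ is diagonal. ∎

We apply the lemma with $P=P_\theta$ and $S_0=e^{i\eta V}U$, for $\eta\in I\cup\{0\}$. The matrix $M_0$ is block triangular, with diagonal blocks $PS_0P$ and $1-P$. Choose $u(k)$ smooth and periodic. Then $PS_0P$ is a cyclic shift in momentum with blocks

$$u^\dagger(q)e^{i\eta V(q)}u(q-\delta)=u^\dagger(q)e^{i\eta V(q)}u(q)+O(\delta).$$

The smallest singular value of a contraction is at least the modulus of its determinant. With $\sigma=\frac16\min_{k,\eta\in I}|\xi|$, these blocks thus have singular values at least $3\sigma$ for large $L$. It follows that $\|M_0^{-1}\|\le1/\sigma$. This fixes $\epsilon_0$ and $\epsilon$, and Lemma 1 fixes $g_0$ and $\beta_0$.

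Furthermore, $\det M_0=\pm\prod_k\xi_L(k+\theta/L)$, where $\xi_L=\xi+O(\delta)$ is the determinant of a block. As $\theta$ runs from $0$ to $2\pi$, the arguments of these factors together cover the Brillouin zone once. So $\det M_0$ winds $\nu(\eta)$ times. By covariance, $F$ is periodic in $\theta$ and does not contribute. We obtain the criterion

$$\sup_{\theta\in\mathbb R}\|U_t-e^{i\eta V}U\|\le\epsilon_0\quad\Longrightarrow\quad z\neq0\ \text{ and }\ \nu_L(t)=\nu(\eta). \tag{S5}$$

It holds for any $t$ and any $\eta\in I\cup\{0\}$, with $\nu(0)=0$.

The same argument applies with all $w_X$ set to zero. In that case the amplitude is $\det[1+(U-1)\gamma_t]$, with $\gamma_t=e^{-ith}\gamma e^{ith}$. This justifies the remark on tomography in the main text.

### The twist operator in the space-time scaling limit

Write $X(s)=e^{ish}Xe^{-ish}$.

**Lemma 3.** *For $t=\eta/\delta$,*

$$\|U_t-e^{i\eta V}U\|\le C(1+\eta)\Big(\delta+W+\sup_{0\le s\le t}\|V(s)-V\|\Big). \tag{S6}$$

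*Proof.* Let $S_s=U_sU^\dagger=e^{ish}e^{-isUhU^\dagger}$. The disorder commutes with $U$, so $h-UhU^\dagger=\delta\,\hat v+O(\delta^2)$, where $\hat v$ has Bloch matrix $\partial_qh^f(q)$. Hence $\partial_sS_s=i\delta\,\hat v(s)S_s+O(\delta^2)$.

The bands are non-degenerate, so the operator

$$B=\sum_{a\ne b}\frac{\Pi_a\hat v\Pi_b}{i(E_a-E_b)}$$

is bounded, and $\hat v=V+i[h_0,B]$. Consequently $\hat v(s)=V(s)+\partial_sB(s)+O(W)$, and

$$\partial_s\big(e^{-i\delta sV}S_s\big)=i\delta\,e^{-i\delta sV}\big[V(s)-V+\partial_sB(s)+O(W+\delta)\big]S_s.$$

Integrate over $[0,t]$. The term with $\partial_sB$ is $O(\delta(1+\eta))$ after an integration by parts, because both neighboring factors have derivatives of order $\delta$. The other terms are bounded directly. ∎

For $W=0$ one has $V(s)=V$. Equations (S5) and (S6) then prove the first assertion of (i).

### Linear response of the Berry phase

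Let $W=0$ and fix $\eta\in I$. The operator $U_tU^\dagger$ has Bloch matrix

$$\sum_{a,b}e^{it[E_a(q)-E_b(q)]}f_{ab}(q),\qquad f_{ab}=e^{it[E_b(q)-E_b(q-\delta)]}\,\Pi_a(q)\Pi_b(q-\delta).$$

The $f_{ab}$ are analytic in a fixed strip around the real $q$ axis. Since $t\delta=\eta$, in that strip $f_{aa}=e^{i\eta E_a'}\Pi_a+O(\delta)$, and $f_{ab}=O(\delta)$ for $a\neq b$.

Split $U_t=S^{\rm reg}+S^{\rm osc}$, where $S^{\rm osc}$ collects the pairs for which $E_a-E_b$ is not constant. The family $S^{\rm reg}$ is covariant and holomorphic in $\theta$. After reducing $\kappa$, it stays within $\epsilon_0/2$ of $e^{i\eta V_{{\rm Re}\,\theta}}U$ for $|{\rm Im}\,\theta|\le\kappa L$.

*The regular part.* By Lemmas 1 and 2, $z^{\rm reg}={\rm Tr}[\rho_\theta\Gamma(S^{\rm reg})]$ is holomorphic and nonzero in the strip. It has winding number $\nu$, and $|\ln|z^{\rm reg}||\le CL$. Therefore $\ln z^{\rm reg}-i\nu\theta$ is periodic and holomorphic, with real part $O(L)$.

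The Fourier coefficients of this real part on the two lines ${\rm Im}\,\theta=\pm\kappa L$ are $O(L)$. It follows that the $j$-th Fourier coefficient of the function itself is $O(Le^{-\kappa L|j|})$ for $j\neq0$. For real $\theta$, we get

$$\ln z^{\rm reg}(\theta)-\ln z^{\rm reg}(0)=i\nu\theta+O(Le^{-\kappa L}). \tag{S7}$$

*The oscillating part.* For real $\theta$ we have $\|S^{\rm osc}\|=O(1/L)$. So $\lambda\mapsto F(S^{\rm reg}+\lambda S^{\rm osc})$ is holomorphic and bounded by $3N$ for $|\lambda|\le c'L$. Cauchy's estimates give

$$\ln z-\ln z^{\rm reg}={\rm Tr}(GS^{\rm osc})+O(1/L), \tag{S8}$$

where $G$ is the gradient of $\ln{\rm Tr}[\rho\Gamma(S)]$ at $S^{\rm reg}$.

For unit vectors $\phi,\phi'$, the amplitude at $S^{\rm reg}+\lambda|\phi\rangle\langle\phi'|$ is affine in $\lambda$, and it is nonzero for $|\lambda|\le\epsilon_0/2$. Hence $\|G\|\le2/\epsilon_0$ throughout the strip. Also, $G$ is holomorphic and covariant. If $d$ is the difference of the cell positions of $x$ and $y$, it follows that

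$$G_{xy}(\theta)=\sum_{j\in\mathbb Z}G^{(j)}_{xy}\,e^{-i\theta(d+jL)/L},\qquad|G^{(j)}_{xy}|\le Ce^{-\kappa|d+jL|}.$$

The bound comes from moving the contour to ${\rm Im}\,\theta=\pm\kappa L$. Thus $\sum_{x,y}|G_{xy}|\le CL$ for real $\theta$.

Each entry of $S^{\rm osc}$ is, up to a phase, a finite sum of terms $L^{-1}\sum_kf(q)e^{it\Delta(q)+ikd}$. Here $f$ and $f'$ are $O(\delta)$, and $\Delta=E_a-E_b$ is analytic, periodic and nonconstant. In particular, $\Delta''$ has finitely many zeros.

Remove intervals of total length $\zeta$ around these zeros. They contribute at most $C(\zeta+\delta)/L$. On the remaining intervals, the second derivative of the phase with respect to the integer $k/\delta$ is $\eta\delta\Delta''$, which is of exact order $1/L$.

Van der Corput's test states that a sum of at most $L$ exponentials, whose phase has second derivative of exact order $\lambda$, is $O(L\lambda^{1/2}+\lambda^{-1/2})$ (Ref. [19], Theorem 2.2). After summation by parts, these intervals contribute $O_\zeta(L^{-3/2})$.

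Since $\zeta$ is arbitrary, $\max_{x,y}|S^{\rm osc}_{xy}|=o(1/L)$, uniformly in $\theta$. So ${\rm Tr}(GS^{\rm osc})=o(1)$. Equations (S7) and (S8) now prove Eq. (6) and complete (i).

### Disorder below the threshold

For a chain with non-degenerate bands, the bands are disjoint intervals. Each $E_a$ is even and monotone on $[0,\pi]$, and $E_a'$ vanishes exactly at the band edges [20]. Let $d(E)$ be the distance from $E$ to the set of band edges.

Fix $\zeta>0$ and a smooth function $0\le\chi\le1$, with $\chi=1$ for $d\ge\zeta$ and $\chi=0$ for $d\le\zeta/2$. Put $T=\max I/\delta$, and define

$$Y(\tau)=W\int_0^\tau e^{ish_0}\omega\,e^{-ish_0}ds,\qquad\Omega(\tau)=e^{i\tau h_0}e^{-i\tau h}.$$

*First order.* We claim that, with probability at least $1-1/L$,

$$\|Y(\tau)\chi(h_0)\|\le b\sqrt\tau,\qquad b^2=C_\zeta W^2\ln L, \tag{S9}$$

for all $\tau\le T$ and all real $\theta$. The case $\tau\le1$ is immediate.

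For $\tau\ge1$, write $Y\chi(h_0)=W\sum_x\omega_xA_x$. The positive operators $\sum A_x^\dagger A_x$ and $\sum A_xA_x^\dagger$ are translation invariant. Their norms are thus at most $n$ times their largest diagonal element in the Bloch basis. Bloch functions have modulus at most $L^{-1/2}$, so the diagonal element at energy $E$ is bounded by

$$\frac1L\sum_{E'}\big[\chi(E)^2+\chi(E')^2\big]\min\Big(\tau^2,\frac4{(E-E')^2}\Big),$$

where $E'$ runs over the levels of $h_0$.

The velocity is bounded below where $d\ge\zeta/4$. Hence at most $C_\zeta(Ly+1)$ contributing levels satisfy $|E-E'|\le y$. Summing over dyadic values of $y\ge1/\tau$ bounds both norms by $C_\zeta(\tau+\tau^2/L)\le C_\zeta'\tau$.

The matrix Hoeffding inequality (Ref. [21], Theorem 1.3, applied to the Hermitian dilation) gives

$$\Pr\Big(\Big\|\sum_x\omega_xA_x\Big\|\ge y\Big)\le2N\exp\big[-y^2/(8C_\zeta'\tau)\big].$$

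At fixed $(\tau,\theta)$, the failure probability of (S9) can thus be made smaller than $L^{-4}$.

The derivatives of $Y\chi(h_0)$ with respect to $\tau$ and $\theta$ are $O(W)$ and $O_\zeta(WL)$, respectively. A grid of $O(L^2)$ points in $[1,T]\times[0,2\pi]$ therefore suffices, up to an error $O_\zeta(W)$. A union bound and covariance prove the claim.

*All orders.* Assume (S9) and fix $0<s\le T$. Put $J=\lceil\log_2T\rceil$ and $\tau_j=2^{j-J}s$ for $0\le j\le J$. Let $\chi_j$ be the spectral projector of $h_0$ onto $d\ge\zeta(1+j/J)$.

For Hermitian $A,B$, spectral projectors onto sets a distance $y$ apart have a product of norm at most $\pi\|A-B\|/2y$ (Ref. [22], Theorem VII.3.2). Insert the spectral projector of $h$ onto $d\ge\zeta(1+(j+\frac12)/J)$, and its complement. This gives, for every $\tau$,

$$\|(1-\chi_j)\Omega(\tau)\chi_{j+1}\|\le2\pi WJ/\zeta. \tag{S10}$$

Let $Q=\Omega-1+iY$, and denote conjugation by $e^{i\tau h_0}$ with a tilde. We have $\Omega(2\tau)=\tilde\Omega(\tau)\Omega(\tau)$ and $Y(2\tau)=Y(\tau)+\tilde Y(\tau)$. Therefore

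$$Q(2\tau)=Q(\tau)+\tilde Q(\tau)+(\tilde\Omega(\tau)-1)(\Omega(\tau)-1).$$

Set $e_j=\|Q(\tau_j)\chi_j\|/\tau_j$. By (S9),

$$\|(\Omega(\tau_j)-1)\chi_j\|\le b\sqrt{\tau_j}+e_j\tau_j.$$

Multiply the identity for $Q(2\tau_j)$ by $\chi_{j+1}$ on the right, and insert $\chi_j+(1-\chi_j)$ between the two factors of its last term. Using (S10) and $\|\Omega(\tau)-1\|\le W\tau$, we find

$$e_{j+1}\le e_j+\lambda+e_j^2\tau_j,\qquad\lambda=b^2+\pi W^2J/\zeta. \tag{S11}$$

Also $e_0\le W^2/2\le\lambda$, because $\tau_0\le1$.

Let $\bar e=2(J+1)\lambda$, which is at most $C_\zeta W^2\ln^2L$. If $\bar eT\le1/2$, induction in (S11) gives $e_j\le(j+1)\lambda+\bar e^2s\le\bar e$. When $W^2L\le c/\ln^2L$ with $c$ small, we conclude that

$$\|(\Omega(s)-1)\chi_J\|\le b\sqrt T+\bar eT\le C_\zeta\sqrt c. \tag{S12}$$

Since $\Omega$ is unitary, $\|\chi_J(\Omega(s)-1)\|$ obeys the same bound.

*Band edges.* The operator $V$ commutes with $h_0$ and with $\chi_J$, so $V(s)=\Omega^\dagger(s)V\Omega(s)$. Splitting $V=\chi_JV\chi_J+V(1-\chi_J)$ gives

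$$\|V(s)-V\|\le2\|V(1-\chi_J)\|+2\|V\|\,C_\zeta\sqrt c.$$

The first term involves only velocities with $d<2\zeta$, so it tends to zero with $\zeta$, uniformly in $L$. Choose first $\zeta$ and then $c$ small enough that the right side of (S6) is below $\epsilon_0$ for large $L$. Criterion (S5) proves (ii).

### Disorder above the threshold

Let $h_\Lambda$ be the restriction of $h$ to an open segment $\Lambda=[x-\ell,x+\ell]$ of the ring. On this segment the flux can be gauged away. Let $R_{xy}(E)=\langle x|(h_\Lambda-E)^{-1}|y\rangle$, where $y$ is an endpoint.

**Lemma 4.** *Uniformly for ${\rm Im}\,E\ge0$ and $0<W\le1$,*

$$\mathbb E|R_{xy}(E)|^{1/3}\le CW^{-1/2}e^{-c'W^2\ell}. \tag{S13}$$

*Proof.* Take $E$ real and $y=x+\ell$; the other endpoint is symmetric. Denote the hoppings by $a_j$ and the clean on-site energies by $b_j$. Ratios of consecutive leading minors of $h_\Lambda-E$ obey

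$$q_j=b_j+W\omega_j-E-a_{j-1}^2/q_{j-1}.$$

Cramer's rule gives $|R_{xy}|=\Theta_y/|q_y|$, with $\Theta_j=\prod_{i=x}^{j-1}a_i/|q_i|$.

Define weighted densities by $f_j(q)\,dq=\mathbb E[\Theta_j;\,q_j\in dq]$. The substitution $q\to-a_j^2/q$ in the recursion yields

$$f_{j+1}=\mathcal K_{j+1}\mathcal I_jf_j,\qquad(\mathcal I_jf)(q)=\frac{a_j}{|q|}f(-a_j^2/q).$$

Here $\mathcal I_j$ is unitary on $L^2(\mathbb R)$, and $\mathcal K_j$ is convolution with the density of $b_j+W\omega_j-E$. Also, $\|f_x\|_2\le CW^{-1/2}$.

Let $\mathcal P$ project onto Fourier frequencies of modulus at most $\pi/(32\max a_j)$. Functions in its range satisfy $\|f\|_\infty^2\le\|f\|_2^2/(32\max a_j)$. Their restriction to $|q|\le a_j$ therefore has norm at most $\|f\|_2/4$. Since $\mathcal I_j$ exchanges $|q|<a_j$ and $|q|>a_j$, we get $\|\mathcal P\mathcal I_j\mathcal P\|\le1/2$.

The characteristic function of $\varrho$ obeys $|\hat\varrho(\tau)|^2\le1-c'\min(\tau^2,1)$. So $\mathcal K_j$, which commutes with $\mathcal P$, satisfies

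$$\|\mathcal K_jf\|_2^2\le\|f\|_2^2-\lambda\|(1-\mathcal P)f\|_2^2,\qquad\lambda=c'W^2.$$

Let $\|f\|_2=1$, and distinguish two cases.

- If $\|(1-\mathcal P)f\|_2\ge1/8$, then $\|\mathcal K_jf\|_2^2\le1-\lambda/64$.
- Otherwise $\|\mathcal P\mathcal I_j\mathcal K_jf\|_2\le5/8$, and then $\|\mathcal K_{j+1}\mathcal I_j\mathcal K_jf\|_2^2\le1-\lambda+25\lambda/64$.

In both cases $\|\mathcal K_{j+1}\mathcal I_j\mathcal K_jf\|_2^2\le1-\lambda/64$. Iterating gives $\|f_y\|_2\le CW^{-1/2}e^{-c'W^2\ell}$.

Hölder's inequality now gives

$$\mathbb E|R_{xy}|^{1/3}\le\Big(\int\frac{f_y(q)\,dq}{1+|q|}\Big)^{1/3}\Big(\mathbb E\,(1+|q_y|^{-1})^{1/2}\Big)^{2/3}.$$

The integral is at most $C\|f_y\|_2$. The last expectation is at most $CW^{-1/2}$, because $q_y$ has a density bounded by $C/W$. This proves (S13) for real $E$.

The function $R_{xy}$ is rational with real poles. In the upper half-plane, $\ln|R_{xy}|$ is therefore bounded by the Poisson integral of its boundary values. Jensen's inequality extends (S13) to ${\rm Im}\,E>0$. ∎

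Take $T=L^p$ and $\ell=\lfloor c_0L\rfloor$, with a small constant $c_0$ chosen below. Let $B_t$ be the matrix whose $x$-th column is $e^{-ith_\Lambda}|x\rangle$, with $\Lambda$ centered at $x$.

Duhamel's formula bounds the $x$-th column of $e^{-ith}-B_t$ by the time integral of the amplitudes at the two endpoints. The Cauchy-Schwarz and Plancherel formulas then give, for all $t\le T$ and all real $\theta$,

$$\|(e^{-ith}-B_t)|x\rangle\|^2\le CT\sum_{y=x\pm\ell}\int_{\mathbb R}|R_{xy}(E+i/T)|^2dE.$$

The right side does not depend on $t$ or $\theta$.

Use $|R_{xy}|\le T$ for bounded $E$, and $|R_{xy}|\le C/|E|$ for large $E$, to reduce the power $2$ to $1/3$. By (S13), the expectation of the right side, summed over $x$, is at most

$$CNT^{8/3}W^{-1/2}e^{-c'W^2\ell}.$$

If $W^2L\ge K\ln L$, with $K$ large in terms of $p$ and $c_0$, this is below $L^{-3}$. By Markov's inequality, with probability at least $1-1/L$ we have $\|e^{-ith}-B_t\|\le1/L$ for all $t\le T$ and all real $\theta$. In particular, $\|B_t\|\le2$.

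Finally, divide the ring into arcs of between $\ell$ and $2\ell$ sites. The matrix $B_t$ connects only equal or adjacent arcs. Replacing $U$ by one of its values on each arc changes it by $O(c_0)$, and the values on adjacent arcs differ by $O(c_0)$. Hence $\|[U,B_t]\|\le Cc_0$, with $C$ independent of $c_0$. It follows that

$$\|U_t-U\|=\|[U,e^{-ith}]\|\le Cc_0+2/L\le\epsilon_0$$

for small $c_0$ and large $L$. Criterion (S5), with $\eta=0$, proves (iii). ∎

---

[1] L. D'Alessio and M. Rigol, Nat. Commun. **6**, 8336 (2015).

[2] M. D. Caio, N. R. Cooper, and M. J. Bhaseen, Phys. Rev. B **94**, 155104 (2016).

[3] D. Toniolo, Phys. Rev. B **98**, 235425 (2018).

[4] L. Rossi, J. C. Budich, and F. Dolcini, *Topology in the space-time scaling limit of quantum dynamics*, arXiv:2301.07752.

[5] C. B. Mendl and J. C. Budich, arXiv:1909.01402.

[6] H.-C. Hsu, P.-M. Chiu, and P.-Y. Chang, arXiv:2101.07804.

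[7] R. Resta, Phys. Rev. Lett. **80**, 1800 (1998).

[8] C.-E. Bardyn, L. Wawer, A. Altland, M. Fleischhauer, and S. Diehl, Phys. Rev. X **8**, 011035 (2018).

[9] R. Unanyan, M. Kiefer-Emmanouilidis, and M. Fleischhauer, Phys. Rev. Lett. **125**, 215701 (2020).

[10] Z. Gong *et al.*, Phys. Rev. X **8**, 031079 (2018).

[11] R. L. Dobrushin, Amer. Math. Soc. Transl. Ser. 2 **177**, 59 (1996).

[12] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970).

[13] A. Black, R. Drogin, and F. Hernández, arXiv:2502.02566.

[14] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[15] C. Shubin, R. Vakilian, and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[16] G. H. Reid, M. Lu, A. R. Fritsch, A. M. Piñeiro, and I. B. Spielman, Phys. Rev. Lett. **129**, 123202 (2022).

[17] M. Salmhofer, J. Stat. Phys. **134**, 941 (2009); arXiv:0809.3517.

[18] W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019); arXiv:1712.00977.

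[19] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991).

[20] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Chap. 7.

[21] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[22] R. Bhatia, *Matrix Analysis* (Springer, 1997).
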